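# A local law for correlated covariance matrices in the whole complex plane

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the eigenvalues of $X_1X_2^*$, where $X_1$ and $X_2$ are $N\times M$ random matrices whose corresponding entries have correlation $\tau$. Kafetzopoulos obtained a local law for square matrices, away from the edge and the origin, for entries with a density and finite moments of all orders.

We prove the local law for rectangular matrices, at every point of the plane and down to the optimal scale, uniformly in $\tau\in[0,1]$. The entries may be real or complex, they may be discrete, and they need only four moments. The proof follows the resolvent along a compound Poisson process and controls the least singular value by using several spectral parameters at once.

## 1. Introduction

### 1.1 Local laws

A local law states that the eigenvalues of a random matrix follow their limiting distribution on sets containing few of them. The matrix $X_1X_2^*$ is a natural test case. As the correlation grows from $0$ to $1$, it passes from a product of two uncorrelated matrices to a sample covariance matrix.

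The main theorem of Chapter 6 of Kafetzopoulos' thesis [13] is a bulk local law for this model. The last section of the thesis leaves three cases open: rectangular matrices, the origin and the edge.

### 1.2 Discussion about the new results

We settle all three cases. We also remove the density assumption, reduce the moment assumption to four moments and allow $\tau$ to depend on $N$. There are two main ingredients.

**1. A Poisson flow.** We grow the matrix from zero, letting each entry receive independent copies of itself at the times of a Poisson clock. Along the characteristics of the Dyson equation the resolvent is then controlled by the Ward identity, so the stability operator is never inverted. At time one, three moments match those of the original matrix, and one comparison step finishes the argument.

Characteristics for a non-Gaussian matrix martingale started at zero were used by von Soosten and Warzel [17], with a diffusion and for entries with a regular density. Combining a flow with a comparison is the "zigzag" strategy of [5, 7]. Our comparison uses the interpolation of Knowles and Yin [14], and is applied to the log-determinant as in Tao and Vu [18].

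**2. Several spectral parameters.** Girko's formula needs a least singular value bound only for most $z$. If the bound fails at a generic $z$, it also fails at $k$ nearby points. This imposes $k$ independent constraints on one row, which has probability at most $N^{-ck}$. No inverse Littlewood–Offord theory is needed. The reduction to a quadratic form and its decoupling follow [6, 16, 19], and the small ball estimate is a variant of that of Halász [11].

## 2. The random matrix model

Fix constants $c_0,C_0>0$. Let $N\le M\le C_0N$ and write $\gamma:=M/N=:1+\alpha$. We consider the $N\times M$ matrices $X_1=N^{-1/2}(x_{i\mu})$ and $X_2=N^{-1/2}(y_{i\mu})$, and set
$$\mathbf X:=X_1X_2^*.$$
The case $M<N$ reduces to this one by exchanging the factors and rescaling. We assume the following about the pairs $\xi_{i\mu}=(x_{i\mu},y_{i\mu})\in\mathbb C^2$.

* **(A1)** The pairs are independent and centered, with $\mathbb E|x_{i\mu}|^2=\mathbb E|y_{i\mu}|^2=1$ and $\mathbb E\,x_{i\mu}\bar y_{i\mu}=\tau\in[0,1]$.
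* **(A2)** $\mathbb E|\xi_{i\mu}|^4\le C_0$.
* **(A3)** If $\tau<1$, then for all $a,b,w\in\mathbb C$ with $|a|^2+|b|^2=1$,
$$\mathbb P\big(|ax_{i\mu}+b\bar y_{i\mu}-w|\le c_0\sqrt{1-\tau}\big)\le1-c_0.$$

The laws may depend on $i,\mu,N$, and $\tau$ may depend on $N$. The non-degeneracy condition (A3) is automatic in the standard models.

**Lemma 2.1.** *Under (A1) and (A2), condition (A3) holds with some $c_0$ independent of $N$ and $\tau$ in each of the following cases.*

1. *$X_1=\sqrt{1+\tau}P+\sqrt{1-\tau}Q$ and $X_2=\sqrt{1+\tau}P-\sqrt{1-\tau}Q$, where the entries of $\sqrt{2N}P$ and $\sqrt{2N}Q$ are i.i.d., real or complex, with mean zero, variance one and bounded fourth moment.*
2. *$|\mathbb E\,x_{i\mu}y_{i\mu}|$ is bounded away from $1$.*

*Proof.* Let $\chi$ be centered with $\mathbb E|\chi|^2\ge c$ and $\mathbb E|\chi|^4\le C$. The Paley–Zygmund inequality gives $\mathbb P(|\chi-w|^2>c/2)\ge c'$ uniformly in $w$. In case 2 we apply this to $ax+b\bar y$, whose variance is at least $1-|\mathbb E\,xy|$. In case 1,
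$$ax+b\bar y=\sqrt{\tfrac{1+\tau}2}\,(ap+b\bar p)+\sqrt{\tfrac{1-\tau}2}\,(aq-b\bar q)$$
with $p,q$ i.i.d. The two brackets are independent and their variances add up to $2$. We apply the bound to the one with larger variance and condition on the other. ∎

**Conventions.** Constants $c,C$ may depend on $c_0,C_0$ and on the fixed parameters $R,\epsilon,D$ below, and $N$ is large. An event holds *with very high probability* if its complement has probability at most $C_DN^{-D}$ for every $D$. We write $\mathbb D_R=\{|z|<R\}$.

## 3. Previous results on the spectral distribution

For $\tau<1$, define
$$d\widehat\mu(z):=\frac{\mathbf 1_{\widehat S}(z)\,d^2z}{\pi(1-\tau^2)\sqrt{4|z|^2+\alpha^2(1-\tau^2)^2}},\tag{3.1}$$
$$\widehat S:=\Big\{z:\Big(\frac{\operatorname{Re}z-\tau(2+\alpha)}{1+\tau^2}\Big)^2+\Big(\frac{\operatorname{Im}z}{1-\tau^2}\Big)^2\le\gamma\Big\}.$$
For $\tau=1$, let $\widehat S=[\lambda_-,\lambda_+]$ with $\lambda_\pm=(1\pm\sqrt\gamma)^2$. In this case $\widehat\mu$ denotes the Marchenko–Pastur law, with density $\sqrt{(\lambda_+-x)(x-\lambda_-)}/(2\pi x)$.

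Akemann, Byun and Kang [1] identified (3.1) as the limiting spectral distribution for complex Gaussian entries. The local law of [13] concerns case 1 of Lemma 2.1 with $M=N$ and fixed $\tau<1$. It assumes complex entries with $\mathbb EP_{ij}^2=0$, all moments and a density. It applies at a fixed distance from $\partial\widehat S\cup\{0\}$.

For products of independent square matrices, Nemish [15] proved a local law away from the edge and the origin. Götze, Naumov and Tikhomirov [10] proved one away from the edge, on scales above $N^{-1/2}$, under $4+\delta$ moments. Their failure probability is $N^{-c(\delta)}$ for untruncated entries, and they pose the case $\delta=0$ as an open problem.

For a single matrix with independent entries, the local law is known up to the edge [3, 4]. The local elliptic law of Alt and Krüger [2], on which [13] is modelled, holds in the bulk. Han and Song [12] recently proved global circular and elliptic laws for general doubly stochastic variance profiles. We know of no earlier local law for $\mathbf X$ with $0<\tau<1$ and general entries in any of the three open cases.

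## 4. Main theorems

**Theorem 4.1 (Local law in the whole plane).** *Assume (A1)–(A3) and let $R,\epsilon,D>0$. With probability at least $1-CN^{-D}$, simultaneously for all $f\in C_c^2(\mathbb D_R)$,*
$$\Big|\sum_{\lambda\in\operatorname{Spec}\mathbf X}f(\lambda)-N\int f\,d\widehat\mu\Big|\le N^\epsilon\|\Delta f\|_{L^1}+N^{-D}\|\Delta f\|_{L^2}.$$
*Eigenvalues are counted with multiplicity, and $C$ depends only on $c_0,C_0,R,\epsilon,D$.*

Applying this with adjusted parameters to the zoom functions $f_{z_0,a}(z):=N^{2a}f(N^a(z-z_0))$ gives the form used in [13].

**Corollary 4.2.** *Fix also $a\ge0$. With probability at least $1-C_aN^{-D}$,*
$$\Big|\frac1N\sum_{\lambda\in\operatorname{Spec}\mathbf X}f_{z_0,a}(\lambda)-\int f_{z_0,a}\,d\widehat\mu\Big|\le N^{-1+2a+\epsilon}\|\Delta f\|_{L^1}$$
*for all $z_0\in\mathbb D_R$ and all $f\in C_c^2(\mathbb D_R)$ with $\|\Delta f\|_{L^2}\le N^D\|\Delta f\|_{L^1}$.*

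The norm $\|\Delta f\|_{L^1}$ is invariant under dilations. For a bump function of height one, the error in Theorem 4.1 is therefore that of $N^\epsilon$ eigenvalues, on every polynomial scale. In particular:

* For fixed $\tau<1$ we reach the scale $N^{-1/2+\epsilon}$ in the bulk and at the edge. This includes the critical case $\tau=\gamma^{-1/2}$ of [1], where the edge passes through the origin.
* For $M=N$ and fixed $\tau<1$ we reach the scale $N^{-1+\epsilon}$ at the singular point $0$.
* The estimate stays uniform as $\tau\to1$ at any speed.

The result is optimal up to the factor $N^\epsilon$. In the settings they cover, [10] and the Hermitian part of [13] have smaller losses than $N^\epsilon$, and we do not improve on those.

The proof combines a Green function estimate, Proposition 7.1, with the following bound.

**Theorem 4.3 (Least singular value).** *Assume (A1)–(A3). Let $z$ be uniform on $\mathbb D_R$ and independent of $X_1,X_2$. For every $D$ there is a constant $C$ such that*
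$$\mathbb P\big(\|(\mathbf X-z)^{-1}\|>N^C\big)\le CN^{-D}.$$

## 5. Hermitization and Green function identities

As in [13] we linearize with a Dirac matrix, but we shift its two blocks differently. This keeps the resolvent bounded near the origin when $M>N$. For $\zeta_1\zeta_2=z\ne0$, let
$$A:=\begin{pmatrix}-\zeta_1&X_1\\X_2^*&-\zeta_2\end{pmatrix}.$$
With $\mathcal R=(\mathbf X-z)^{-1}$, Schur's formula gives
$$|\det A|=|\zeta_2|^{\alpha N}|\det(\mathbf X-z)|,\qquad A^{-1}=\begin{pmatrix}\zeta_2\mathcal R&\mathcal RX_1\\X_2^*\mathcal R&\zeta_2^{-1}(X_2^*\mathcal RX_1-1)\end{pmatrix}.\tag{5.1}$$

Let $I_1$ and $I_2$ be the disjoint sets of row indices $i$ and column indices $\mu$. We use matrices made of $2\times2$ blocks indexed by $a,b\in I_1\cup I_2$. The symbol $[B_1,B_2]$ denotes the block diagonal matrix with block $B_k$ at each $a\in I_k$. We write $\operatorname{Tr}$ for the full trace and $\operatorname{tr}$ for the trace of a block, both unnormalized.

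After reordering the basis,
$$\begin{pmatrix}-\mathrm i\eta&A\\A^*&-\mathrm i\eta\end{pmatrix}=W-Z,\qquad Z=[Z_1,Z_2],\qquad Z_k=\begin{pmatrix}\mathrm i\eta&\zeta_k\\\bar\zeta_k&\mathrm i\eta\end{pmatrix}.$$
The only non-zero blocks of $W$ are
$$W_{i\mu}=W_{\mu i}^*=\frac1{\sqrt N}\begin{pmatrix}0&x_{i\mu}\\y_{i\mu}&0\end{pmatrix}.\tag{5.2}$$
For $\eta>0$, put $G:=(W-Z)^{-1}$ and $L:=\log|\det(W-Z)|$. If $\sigma_j$ are the singular values of $A$, then
$$L=\sum_j\log(\sigma_j^2+\eta^2),\qquad\frac\eta2\operatorname{Tr}\operatorname{Im}G=\sum_j\frac{\eta^2}{\sigma_j^2+\eta^2}.\tag{5.3}$$
The Ward identity reads $GG^*=G^*G=\eta^{-1}\operatorname{Im}G$.

Changing the pair at $e=(i,\mu)$ adds to $W$ a Hermitian matrix $V$ supported on the blocks $(i,\mu)$ and $(\mu,i)$. The new resolvent $G^V$ satisfies
$$G^V=G-GKG,\qquad\operatorname{Im}G^V=(1-GK)(\operatorname{Im}G)(1-GK)^*.\tag{5.4}$$
Here $K=V(1+GV)^{-1}$ is supported on $\{i,\mu\}^2$. If $\|V\|\max_{a,b}\|G_{ab}\|$ is small, then $K=V-VGV+VGVGV-\cdots$.

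Finally, (A1) gives the self-energy operator
$$N\,\mathbb EW_{i\mu}BW_{\mu i}=N\,\mathbb EW_{\mu i}BW_{i\mu}=\mathscr P(B):=\begin{pmatrix}B_{22}&\tau B_{21}\\\tau B_{12}&B_{11}\end{pmatrix}.\tag{5.5}$$
It is a contraction in the Hilbert–Schmidt norm, and $\operatorname{tr}B\mathscr P(B')=\operatorname{tr}B'\mathscr P(B)$.

## 6. Solution of the Dyson equation

Let $\gamma_1=1$ and $\gamma_2=\gamma$. The Dyson equation for the partial traces $g_k:=N^{-1}\sum_{a\in I_k}G_{aa}$ is
$$-\gamma_km_k^{-1}=Z_k+\mathscr P(m_{3-k}),\qquad k=1,2.\tag{6.1}$$
For each $z$ we need only one choice of $\zeta_1,\zeta_2,\eta$. We make it so that (6.1) has an explicit solution.

Let $\varrho\ge1$ be such that $\kappa:=\varrho^2-\tau^2>0$. Define $\zeta_2\ge0$ and $\zeta_1,b_1,b_2\in\mathbb C$ by
$$\zeta_1\zeta_2=z,\qquad\zeta_2^2-|\zeta_1|^2=\frac{\alpha\kappa}\varrho,\qquad b_k=\frac{\varrho\zeta_k-\tau\bar\zeta_{3-k}}\kappa.\tag{6.2}$$
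Then $\zeta_k=\varrho b_k+\tau\bar b_{3-k}$. Setting $u=u(z,\varrho):=\varrho|b_1|^2$, we have $\varrho|b_2|^2=u+\alpha$. Define
$$\mathcal U(z,\varrho):=\frac\gamma2\log\gamma+\frac{1+\gamma}2(\log\varrho-1)+\frac{\varrho(|\zeta_1|^2+\zeta_2^2)-2\tau\operatorname{Re}z}{2\kappa}-\alpha\log\zeta_2.\tag{6.3}$$
The fraction with denominator $2\kappa$ equals $\frac12\operatorname{Re}(\bar b_1\zeta_1+\bar b_2\zeta_2)=u+\frac\alpha2+\tau\operatorname{Re}b_1b_2$. Hence
$$\mathcal U=\frac\gamma2\log\gamma+\frac{1+\gamma}2\log\varrho-(1-u)+\tau\operatorname{Re}b_1b_2-\alpha\log\zeta_2.\tag{6.4}$$

**Lemma 6.1 (The logarithmic potential).**

1. *$u$ is non-increasing in $\varrho$, and $u\le\frac12$ for $z\in\mathbb D_R$ and $\varrho\ge C$.*
2. *$\partial_\varrho\,\mathcal U=(1-u)/\varrho$.*
3. *$U(z):=\inf_{\varrho>1}\mathcal U(z,\varrho)$ equals $\int\log|z-w|\,d\widehat\mu(w)$ for almost every $z$.*

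*Proof.* (1) With $w=\varrho b_1b_2$ we have
$$z=\varrho w+\frac{\tau^2}\varrho\bar w+\tau(2u+\alpha),\qquad|w|^2=u(u+\alpha).\tag{6.5}$$
Conversely, given $u\ge0$ and such a $w$, choose $b_1,b_2$ with the required moduli and product. Rotating them by opposite phases makes $\zeta_2\ge0$, and then (6.2) holds.

So the level set $\{z:u=u_0\}$ is the ellipse with center $\tau(2u_0+\alpha)$ and semi-axes $\sqrt{u_0(u_0+\alpha)}\,(\varrho\pm\tau^2/\varrho)$. The function $u$ is continuous, vanishes at $z=\tau\alpha$ and tends to infinity with $|z|$. Therefore $\{u\le u_0\}$ is the filled ellipse. Both semi-axes increase with $\varrho$ and are at least $u_0(\varrho-1)$, which proves (1).

(2) The second relation in (6.2) says that (6.3) is stationary in $\zeta_2$ when $\zeta_1=z/\zeta_2$. We may therefore differentiate at fixed $\zeta_1,\zeta_2$:
$$\partial_\varrho\,\mathcal U=\frac{1+\gamma}{2\varrho}-\frac{(\varrho^2+\tau^2)(|\zeta_1|^2+\zeta_2^2)-4\varrho\tau\operatorname{Re}z}{2\kappa^2}=\frac{2+\alpha}{2\varrho}-\frac{|b_1|^2+|b_2|^2}2=\frac{1-u}\varrho.$$

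(3) The map $\psi\mapsto z=\psi+\tau^2\gamma/\psi+\tau(1+\gamma)$ is conformal from $\{|\psi|>\sqrt\gamma\}$ onto $\mathbb C\setminus\widehat S$. By (6.5), $u=1$ at $\varrho_*=|\psi|/\sqrt\gamma$, so by (1) and (2) the infimum is attained there. At this point $\overline{b_1b_2}=\gamma/\psi$ and $\bar b_2\zeta_2=\gamma(1+\tau/\psi)$. Thus (6.4) gives, outside $\widehat S$,
$$U=\log|\psi|+\operatorname{Re}\frac{\tau\gamma}\psi-\alpha\log\Big|1+\frac\tau\psi\Big|,\qquad2\partial_zU=\frac1{\psi+\tau}.$$
In particular $U$ is harmonic there, and $U=\log|z|+o(1)$ at infinity.

If $\tau=1$, then $g=2\partial_zU$ solves $z=1/g+\gamma/(1-g)$ and $g\sim1/z$ at infinity. It is thus the Cauchy transform of the Marchenko–Pastur law, which proves the claim.

If $\tau<1$, then $\widehat S=\{u(\cdot,1)\le1\}$, so $U=\mathcal U(\cdot,1)$ on $\widehat S$. Up to a linear function, this is a radial function $\phi(t)$ of $t=|z|$. By stationarity,
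$$t\phi'(t)=\frac{|\zeta_1|^2}\kappa=\frac{\sqrt{4t^2+\alpha^2\kappa^2}-\alpha\kappa}{2\kappa},\qquad\kappa=1-\tau^2.$$
Its Laplacian $t^{-1}(t\phi')'$ is $2\pi$ times the density (3.1). There is no atom at zero because $t\phi'(t)\to0$. On $\partial\widehat S$ we have $\varrho_*=1$ and $\partial_\varrho\,\mathcal U=0$, so $U$ is $C^1$ across the boundary. Hence $\Delta U=2\pi\widehat\mu$, and Liouville's theorem finishes the proof. ∎

**Choice of parameters.** Fix $\epsilon\in(0,\frac12)$ and $z\in\mathbb D_R\setminus\{0\}$. By Lemma 6.1(1) and continuity, there is $\varrho\in(1,C]$ with $(1-u)(1-1/\varrho)=N^{-1+\epsilon}$. Fix such a $\varrho$, take $\zeta_k,b_k$ from (6.2), and set
$$v:=\sqrt{\frac{1-u}\varrho},\qquad\eta:=(\varrho-1)v,\qquad m_k:=\begin{pmatrix}\mathrm iv&-b_k\\-\bar b_k&\mathrm iv\end{pmatrix}.$$
Since $\varrho(v^2+|b_k|^2)=\gamma_k$, both sides of (6.1) equal $\varrho\begin{pmatrix}\mathrm iv&b_k\\\bar b_k&\mathrm iv\end{pmatrix}$. Moreover,
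$$0<v\le1,\qquad Nv\eta=N^\epsilon,\qquad\|m_k\|\le\gamma_k,\qquad\operatorname{Im}m_k=v.\tag{6.6}$$
The deterministic approximation of $L$ will be
$$L_*:=N\big[\gamma\log\gamma+(1+\gamma)\log\varrho+\operatorname{tr}m_1\mathscr P(m_2)\big].$$
Here $\operatorname{tr}m_1\mathscr P(m_2)=-2v^2+2\tau\operatorname{Re}b_1b_2$. By (6.4), $L_*/(2N)=\mathcal U+\alpha\log\zeta_2+v\eta$. Lemma 6.1(1) and (2) give $0\le\mathcal U-U\le(1-u)\log\varrho\le\varrho v\eta$. Therefore
$$\Big|\tfrac12L_*-\alpha N\log\zeta_2-NU(z)\Big|\le CN^\epsilon.\tag{6.7}$$

## 7. Local law for the Hermitization matrix

This section uses only (A1) and (A2).

**Proposition 7.1 (Green function estimate).** *For each $z\in\mathbb D_R\setminus\{0\}$, with the parameters chosen above, the bounds*
$$|L-L_*|\le N^\epsilon,\qquad\sum_j\frac{\eta^2}{\sigma_j^2+\eta^2}\le N^{2\epsilon}$$
*hold with very high probability. The constants do not depend on $z$.*

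Put $\theta:=\epsilon/20$ and $\widehat\xi_e:=\xi_e\mathbf 1(|\xi_e|\le N^{1/2-\theta})$. By (A2),
$$|\mathbb E\widehat\xi_e|\le CN^{-3/2+3\theta},\tag{7.1}$$
and the second moments of $\widehat\xi_e$ and $\xi_e$ differ by $O(N^{-1+2\theta})$.

### 7.1 The Poisson flow

Attach an independent Poisson clock of rate one to each $e$. Start with all pairs equal to zero, and add a fresh copy of $\widehat\xi_e$ to the pair at $e$ whenever its clock rings. Through (5.2) this defines $W(t)$ for $t\in[0,1]$. Let
$$Z(t):=Z+(1-t)[\mathscr P(m_2),\mathscr P(m_1)],\qquad s=s_t:=\varrho-t.$$
Then $\operatorname{Im}Z(t)=vs$ and $s\le C$. By (6.6),
$$Nv^2s\ge N^\epsilon.\tag{7.2}$$
Define $G(t)$, $g_k(t)$ and $L(t)$ from $W(t)-Z(t)$. Equation (6.1) gives the initial values
$$G(0)=[m_1,m_2/\gamma],\qquad g_k(0)=m_k,\qquad L(0)=L_*-N\operatorname{tr}m_1\mathscr P(m_2).\tag{7.3}$$

**Lemma 7.2.** *With very high probability, at $t=1$,*
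$$\max_{a,b}\|G_{ab}\|\le2,\qquad\max_a\|\operatorname{Im}G_{aa}\|\le2v,\qquad|L-L_*|\le N^{4\theta}.$$

We use Freedman's inequality in continuous time [9, Lemma 2.1]. If a real martingale $\mathcal M$ starts at zero, has jumps at most $a$ in modulus and has predictable quadratic variation at most $b^2$, then
$$\mathbb P(\sup|\mathcal M|\ge x)\le2\exp\Big(-\frac{x^2}{2(ax+b^2)}\Big).$$
In particular, $\sup|\mathcal M|\le(a+b)\log^2N$ with very high probability.

*Proof.* Let $\Theta^2:=\sum_k\|g_k-m_k\|_{HS}^2$. We stop the process at the first time $t_*$ at which one of the inequalities
$$\max_{a,b}\|G_{ab}\|<2,\qquad\max_a\|\operatorname{Im}G_{aa}\|<2v,\qquad\Theta<v/\log N\tag{7.4}$$
fails. Before $t_*$ the Ward identity gives
$$\sum_b\big(\|G_{ab}\|^2+\|G_{ba}\|^2\big)\le\frac Cs,\qquad\|G\|_{HS}^2\le\frac{CN}s,\qquad\|G\|\le\frac1{vs}.\tag{7.5}$$
Each jump is estimated from the state just before it. The integrated bounds below therefore hold for all $t\le t_*\wedge1$, including the endpoint.

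*Step 1: the drift of $G$.* Let $V_e$ be a jump at $e$, let $K_e$ be as in (5.4), and let $\mathbb E_e$ denote expectation over this jump. We have $\|V_e\|\le N^{-\theta}$ and $\mathbb E_e\|V_e\|^j\le CN^{-j/2}$ for $j\le4$. The drift of $G$ is $G\mathcal DG$, where by (5.5)
$$\mathcal D=\dot Z-\sum_e\mathbb E_eK_e=[\mathscr P(g_2-m_2),\mathscr P(g_1-m_1)]+\mathcal E.$$
The diagonal blocks of $\mathcal E$ come from the truncation of the variances, from the third order term of $K_e$, and from the higher orders. The third order term $V_{i\mu}(GVG)_{\mu\mu}V_{\mu i}$ contains a factor $G_{i\mu}$ or $G_{\mu i}$, and likewise with $i$ and $\mu$ exchanged. Hence
$$\|\mathcal E_{aa}\|\le CN^{-1+2\theta}+CN^{-3/2}\sum_b\big(\|G_{ab}\|+\|G_{ba}\|\big).$$
For $a\ne b$, the terms of order one, two and at least three give
$$\|\mathcal E_{ab}\|\le C\big(N^{-2+3\theta}+N^{-1}\|G_{ba}\|+N^{-3/2}\big).$$
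By (7.5) and Cauchy–Schwarz,
$$\|\mathcal E\|_{HS}\le CN^{2\theta}(Ns)^{-1/2}.\tag{7.6}$$
The off-diagonal blocks of $K_e$ are $O(\|V_e\|)$ and its diagonal blocks are $O(\|V_e\|^2)$. So for any matrix $Q$,
$$\sum_e\mathbb E_e|\operatorname{Tr}K_eQ|^2\le CN^{-1}\|Q\|_{HS}^2.\tag{7.7}$$

*Step 2: the partial traces.* For $B=[B_1,B_2]$, write $|B|^2=\sum_k\|B_k\|_{HS}^2$. The Ward identity gives
$$\frac1N\|BG\|_{HS}^2=\frac1{vs}\sum_k\operatorname{tr}(B_k^*B_k\operatorname{Im}g_k)\le\frac{1+1/\log N}s\,|B|^2.$$
For two such matrices it follows that
$$\frac1N|\operatorname{Tr}BGB'G|\le\frac{1+1/\log N}s\,|B|\,|B'|.\tag{7.8}$$

Let $|B|=1$ and $Q=N^{-1}GBG$. By (7.5), $\|Q\|_{HS}^2\le C/(Nv^2s^3)$ and $\|Q_{ab}\|\le C/(Ns)$. The contribution of $\mathcal E$ to the drift of $N^{-1}\operatorname{Tr}BG$ is therefore
$$|\operatorname{Tr}\mathcal EQ|\le CN^{2\theta}/(Nvs^2).$$
Up to time $t$, the martingale part has jumps at most $C/(Ns_t)$. By (7.7) its quadratic variation is at most $C/(Nvs_t)^2$.

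Apply Freedman's inequality for $B$ in a fixed basis, at the $O(\log N)$ times at which $s_t/s_1$ is a power of two. Together with (7.8), this gives with very high probability
$$\Theta_t\le\Big(1+\frac1{\log N}\Big)\int_0^t\frac{\Theta_r}{s_r}\,dr+\frac{CN^{2\theta}}{Nvs_t}.$$
Since $s_r/s_t\le CN$, we have $(s_r/s_t)^{1+1/\log N}\le Cs_r/s_t$. Gronwall's inequality yields
$$\Theta_t\le\frac{CN^{2\theta}\log N}{Nvs_t}\le\frac{N^{3\theta}}{Nvs_t}\le vN^{3\theta-\epsilon}.\tag{7.9}$$

*Step 3: the entries.* By (7.5), the drift of $G_{ab}$ is at most $C(\Theta+\|\mathcal E\|_{HS})/s$. Its integral is at most
$$\frac{CN^{3\theta}}{Nvs_t}+\frac{CN^{2\theta}}{\sqrt{Ns_t}}\le CvN^{2\theta-\epsilon/2}.$$
For the martingale part we use (7.7), with $Q$ a column of $G$ times a row of $G$. Then $\|Q\|_{HS}\le C/s$, so the quadratic variation is at most $C/(Ns_1)\le Cv^2N^{-\epsilon}$.

By (5.4), the jumps of $G_{ab}$ are $O(N^{-\theta})$. Since $\operatorname{Im}G\ge0$, all its blocks are $O(v)$. So (5.4) also shows that the jumps of $\operatorname{Im}G_{aa}$ are $O(vN^{-\theta})$. With very high probability, therefore,
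$$\|G_{ab}(t)-G_{ab}(0)\|\le N^{-\theta/2},\qquad\|\operatorname{Im}G_{aa}(t)-\operatorname{Im}G_{aa}(0)\|\le vN^{-\theta/2}.$$
With (7.3) and (7.9), this shows that (7.4) still holds at time $t_*\wedge1$. By right-continuity, the process is not stopped on $[0,1]$.

*Step 4: the determinant.* A jump of $L$ equals
$$\log|\det(1+GV_e)|=\operatorname{Re}\operatorname{Tr}\big[GV_e-\tfrac12(GV_e)^2+\tfrac13(GV_e)^3\big]+O(\|V_e\|^4).$$
We apply $\sum_e\mathbb E_e$ to each term.

* The first term is $O(N^{3\theta})$ by (7.1).
* The second term is $-N\operatorname{Re}\operatorname{tr}g_1\mathscr P(g_2)+O(N^{2\theta}+N^{-1}\|G\|_{HS}^2)$.
* Every monomial in the third term contains $G_{i\mu}$ or $G_{\mu i}$. This term is thus $O(N^{-3/2}\sum_{a,b}\|G_{ab}\|)=O(s^{-1/2})$.
* The remainder is $O(1)$.

The motion of $Z$ adds $N\operatorname{Re}\operatorname{tr}\big(g_1\mathscr P(m_2)+g_2\mathscr P(m_1)\big)$ to the drift. The terms linear in $g_k-m_k$ cancel, so the drift of $L$ is
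$$N\operatorname{tr}m_1\mathscr P(m_2)+O\big(N\Theta^2+N^{3\theta}+s^{-1}\big).$$
By (7.9), $\int_0^1N\Theta^2\,dt\le N^{6\theta-\epsilon}\le1$. The martingale part has bounded jumps and quadratic variation at most $C\int_0^1(N^{-1}\|G\|_{HS}^2+1)\,dt\le C\log N$. Now (7.3) gives $|L(1)-L_*|\le N^{4\theta}$. ∎

### 7.2 Comparison with the truncated matrix

**Lemma 7.3.** *Let $\delta:=\epsilon/200$. For the matrix with pairs $\widehat\xi_e$, with very high probability,*
$$|L-L_*|\le N^{4\theta+\delta},\qquad\max_a\|\operatorname{Im}G_{aa}\|\le N^\delta v.$$

*Proof.* Let $\xi_e^1=\widehat\xi_e$. Let $\xi_e^0$ be the Poisson sum at time one, keeping at most $\log N$ summands. With very high probability no summand is discarded, and discarding changes each fixed moment by less than any power of $N^{-1}$. Both $\xi_e^0$ and $\xi_e^1$ are bounded by $N^{1/2-\theta/2}$. We call $W$ *admissible* if all its pairs obey this bound.

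View the pairs as vectors in $\mathbb R^4$. The cumulants of the full Poisson sum are the moments of $\widehat\xi_e$. By (7.1), the moments of order $j\le3$ of $\xi_e^0$ and $\xi_e^1$ therefore differ by $O(N^{-2+j/2})$. The fourth moments of both are bounded.

Fix a large integer $p$, on which constants may now depend. Define
$$\phi_{ab}:=1+\|G_{ab}\|_{HS}^2+v^{-2}\|\operatorname{Im}G_{aa}\|_{HS}^2,\qquad\phi_0:=1+N^{-8\theta}(L-L_*)^2,$$
$$\Phi:=\phi_0^p+\sum_{a,b}\phi_{ab}^p,\qquad\Omega:=N^{2p\delta},\qquad F:=\Omega\,\chi(\Phi/\Omega).$$
Here $\chi$ is smooth and non-decreasing, $\chi(x)=x$ for $x\le1$, and $\chi$ is constant for $x\ge2$.

For $e=(i,\mu)$, let $\partial^j$ be any derivative of order $1\le j\le4$ in the four real parameters of $W_{i\mu}$. Let $F_e^*(W)$ be the supremum of $|\partial^jF(W')|$ over these derivatives and over admissible $W'$ that agree with $W$ outside $e$. We claim that for every admissible $W$,
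$$\sum_eF_e^*(W)\le CN^2F(W).\tag{7.10}$$

Suppose $F_e^*(W)\ne0$. Then $\Phi\le2\Omega$ at some such $W'$. At that point all blocks of $G$ and of $v^{-1}\operatorname{Im}G$ are $O(N^\delta)$. An admissible change at $e$ has norm $O(N^{-5\delta})$. By (5.4), it changes $\phi_0$, each $\phi_{ab}$ and each
$$h_a^e:=\|G_{ai}\|+\|G_{a\mu}\|$$
by at most a constant factor. We may thus evaluate all these quantities at $W$. In particular $\Phi(W)\le C\Omega$, so $\Phi(W)\le CF(W)$.

By (5.4), the derivatives $\partial^jG_{ab}$ and $v^{-1}\partial^j\operatorname{Im}G_{aa}$ are sums of products of $j+1$ blocks of $G$, $G^*$ and $v^{-1}\operatorname{Im}G$. In each product one factor is bounded by $h_a^e$. So these derivatives are $O(N^{4\delta}h_a^e)$, where $h_a^e\le CN^\delta$. Also $|\partial^jL|\le CN^{4\delta}\le CN^{4\theta}$. Hence
$$|\partial^j\Phi|\le C\Phi\,(1+N^{19\delta}h^e),\qquad h^e:=\Phi^{-1}\sum_{a,b}\phi_{ab}^ph_a^e\le CN^\delta.$$
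The chain rule now gives
$$F_e^*\le CF\,(1+N^{19\delta}h^e)^4\le CF\,(1+N^{79\delta}h^e).$$
By the Ward identity at $W$ and $N\eta\ge N^\epsilon$,
$$\sum_eh_a^e\le CN\sum_b\|G_{ab}\|\le CN^2\Big(\frac{N^\delta}{N\eta}\Big)^{1/2}\le CN^{2-99\delta}.$$
The weights in $h^e$ do not depend on $e$ and sum to at most one. This proves (7.10).

For $r\in[0,1]$, let $W^r$ have independent pairs, equal to $\xi_e^1$ with probability $r$ and to $\xi_e^0$ otherwise. Then $\frac d{dr}\mathbb EF(W^r)$ is the sum over $e$ of the change in $\mathbb EF$ when the pair at $e$ is switched from $\xi_e^0$ to $\xi_e^1$. Expand to third order around the value zero of that pair. The moment bounds and (7.10) give
$$\Big|\frac d{dr}\mathbb EF(W^r)\Big|\le CN^{-2}\sum_e\mathbb EF_e^*(W^r)\le C\,\mathbb EF(W^r).$$
Lemma 7.2 and $F\le C\min(\Phi,\Omega)$ give $\mathbb EF(W^0)\le CN^2$. So $\mathbb EF(W^1)\le CN^2$, and
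$$\mathbb P(\Phi(W^1)\ge\Omega)\le CN^{2-2p\delta}.$$
Since $p$ is arbitrary, the lemma follows. ∎

*Proof of Proposition 7.1.* The expected number of truncated pairs is at most $CN^{4\theta}$. By Chernoff's bound, there are at most $N^{5\theta}$ of them with very high probability. Then $A$ and its truncated version differ by a matrix of rank at most $2N^{5\theta}$, and the counting functions of their singular values differ by at most this number.

By Markov's inequality, both matrices have norm at most $N^{D+2}$ with probability $1-CN^{-D}$. On $[0,N^{D+2}]$, the two functions of $\sigma$ in (5.3) have total variation $O(\log N)$. Truncation thus changes both sums by $O(N^{5\theta}\log N)$. Lemma 7.3 and $Nv\eta=N^\epsilon$ give the result. ∎

## 8. The least singular value problem

We prove Theorem 4.3. We may assume that $D\ge2$ is an integer.

Suppose first that $1-\tau\le N^{-4D-2}$. Then
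$$\mathbb E\|\mathbf X-X_1X_1^*\|\le M\sqrt{2(1-\tau)}\le CN^{-2D}.$$
With probability $1-CN^{-D}$, this norm is at most $N^{-D}$ and $|\operatorname{Im}z|\ge2N^{-D}$. Since $X_1X_1^*$ is Hermitian, the theorem follows in this case.

From now on, (A3) therefore holds with the radius $r_0:=c_0N^{-2D-1}$. Set
$$k:=16(D+1),\qquad\ell:=\lfloor N^{1/2}\rfloor,\qquad n:=\lfloor N^{2/3}\rfloor.$$
Fix a row $i$ and write $(x_\mu,y_\mu)$ for its pairs. Let $X_1',X_2'$ be the matrices with this row removed, and put
$$T:=X_2'^*X_1',\qquad B(z):=(T-z)^{-1}.$$
For vectors in $\mathbb C^k$ we write $c\cdot a=\sum_jc_ja_j$.

**Lemma 8.1 (Small ball estimate).** *Let $I\subset I_2$ and $\beta>0$, and let $a_\mu,a_\mu'\in\mathbb C^k$, $\mu\in I$, be deterministic. Suppose that for every unit $c\in\mathbb C^k$, at least $\ell$ indices satisfy $|c\cdot a_\mu|+|c\cdot a_\mu'|\ge\beta$. Then there is $J\subset I$ with $|J|\le\ell$ such that for all $J\subset J'\subset I$ and $w\in\mathbb C^k$,*
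$$\mathbb P\Big(\Big\|\sum_{\mu\in J'}(x_\mu a_\mu+\bar y_\mu a_\mu')-w\Big\|\le\frac{r_0\beta}N\Big)\le CN^{-k/8}.$$

*Proof.* Let $q=2\lfloor\ell/k\rfloor$. We choose $q$ disjoint groups of $k/2$ indices. Suppose $\mu_1,\dots,\mu_{j-1}$ have been chosen in the current group. There is a unit vector $c_j$ annihilating their $2(j-1)<k$ vectors $a,a'$. Fewer than $\ell$ indices have been used so far, so some unused $\mu_j$ satisfies $|c_j\cdot a_{\mu_j}|+|c_j\cdot a'_{\mu_j}|\ge\beta$.

Let $J$ be the union of the groups. By conditioning, it suffices to treat $J'=J$. Write the sum as $S=S_1+\dots+S_q$ according to the groups, and let $r=r_0\beta/N$.

The function $e^{-\|x\|^2/r^2}$ is the characteristic function of a Gaussian vector $t$. If $\varphi_l$ is the characteristic function of $S_l$, Hölder's inequality gives
$$\mathbb P(\|S-w\|\le r)\le e\,\mathbb E_t\prod_l|\varphi_l(t)|\le e\max_l\mathbb E_t|\varphi_l(t)|^q=e\max_l\mathbb E\,e^{-\|S_l^*\|^2/r^2}.$$
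Here $S_l^*$ is a sum of $q/2$ independent symmetrized copies of $S_l$. The last expectation is at most $\mathbb P(\|S_l^*\|\le\sqrt Nr)+e^{-N}$.

The form $c_j\cdot S_l^*$ involves only the variables with indices $\mu_j,\dots,\mu_{k/2}$. The index $\mu_j$ contributes a sum of $q/2$ i.i.d. symmetric terms. By (A3), either their real parts or their imaginary parts exceed $r_0\beta/4$ in modulus with probability at least $c_0/2$. So at least $cq$ of them do, except with probability $e^{-cq}$.

We now use Erdős' lemma [8]: a sum of $m$ real numbers of modulus at least one, with independent uniform signs, lies in a given unit interval with probability $O(m^{-1/2})$. Conditionally on the later indices, it gives
$$\mathbb P(|c_j\cdot S_l^*|\le\sqrt Nr)\le Cq^{-1/2}.$$
Revealing the indices in reverse order yields the bound $(Cq^{-1/2})^{k/2}\le CN^{-k/8}$. ∎

**Lemma 8.2 (Powers of $T$ on sparse vectors).** *With probability at least $1-CN^{-D-1}$, we have $\|T\|\le N^{2D+2}$ and*
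$$\Big\|\sum_{l=0}^kT^lw_l\Big\|\ge N^{-C}\max_l\|w_l\|\tag{8.1}$$
*for all $w_0,\dots,w_k$ supported on a common set of at most $2n$ coordinates. The same holds for the transpose of $T$.*

*Proof.* The norm bound follows from Markov's inequality. Fix vectors $w_l$ supported on $J_0\subset I_2$ with $|J_0|\le2n$. We first show that for each $d\le k$,
$$\mathbb P\Big(\Big\|\sum_{l\le d}T^lw_l\Big\|<N^{-C_1}\|w_d\|\Big)\le e^{-cN}.\tag{8.2}$$
We may assume $d\ge1$ and $w_d\ne0$. Choose sets $J_1,\dots,J_{2d}$ of size $\lfloor N/(2k)\rfloor$, disjoint from each other and from $J_0$. Take the odd ones in $I_1\setminus\{i\}$ and the even ones in $I_2$. Let the $r$-th group consist of the pairs joining $J_{r-1}$ and $J_r$.

Take an independent copy of each group. By repeated Cauchy–Schwarz, the probability in (8.2), raised to the power $4^d$, is at most the probability that the event occurs for all $4^d$ choices of copies.

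Consider the alternating sum over these choices of the restriction of $\sum_{l\le d}T^lw_l$ to $J_{2d}$. Each monomial corresponds to a walk of length at most $2d$ starting in $J_0$. It cancels unless the walk uses every group, which forces the walk to visit $J_0,J_1,\dots,J_{2d}$ in order. The alternating sum is therefore
$$\widetilde Y_{2d}\cdots\widetilde Y_1w_d,$$
where $\widetilde Y_r$ is the difference of the two copies of the $J_r\times J_{r-1}$ block of $X_1'$ or $X_2'^*$.

These factors are independent. For fixed $w$, the coordinates of $\widetilde Y_rw$ are independent. By (A3), each is at least $r_0N^{-1/2}\|w\|_\infty$ in modulus with probability at least $c_0$. Hence the product has norm at least $(r_0N^{-1/2})^{2d}\|w_d\|_\infty$ with probability $1-e^{-cN}$. This proves (8.2) for large $C_1$.

Now normalize $\max_l\|w_l\|=1$. Put $C_2=C_1+k(2D+2)+1$, and let $d$ maximize $N^{C_2d}\|w_d\|$. Then $\|w_d\|\ge N^{-kC_2}$. When $\|T\|\le N^{2D+2}$, the terms with $l>d$ contribute at most $\frac12N^{-C_1}\|w_d\|$. So on this event, (8.1) holds for a fixed tuple except with probability $e^{-cN}$.

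The normalized sparse tuples have a net of any fixed polynomially small mesh with $\exp(O(n\log N))$ elements. A union bound proves (8.1). The transpose is treated in the same way. ∎

**Lemma 8.3 (Spread of resolvent vectors).** *Suppose that $\|T\|\le N^{2D+2}$ and (8.1) holds. Let $z_1,\dots,z_k\in\mathbb D_{R+1}\setminus\operatorname{Spec}T$ have mutual distances at least $N^{-D-3}$, and let $w$ have at most $n$ non-zero coordinates. Then for every unit $c\in\mathbb C^k$, the vector $g=\sum_jc_jB(z_j)w$ has at least $n$ coordinates of modulus at least*
$$N^{-C}\min_j\|B(z_j)w\|.$$

*Proof.* Define the polynomials
$$P(x)=\prod_j(x-z_j),\qquad P_j(x)=\frac{P(x)}{x-z_j},\qquad Q=\sum_jc_jP_j.$$
Then $P(T)g=Q(T)w$. Write $g=g'+g''$, where $g'$ keeps the $n$ largest coordinates. We get
$$\|P(T)g'-Q(T)w\|\le N^C\|g''\|.$$
By (8.1), the coefficient of each power of $T$ on the left has norm at most $N^C\|g''\|$. The coefficient of $T^k$ is $g'$.

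Choose $j$ with $|c_j|\ge k^{-1/2}$. Since $Q(z_j)=c_jP_j(z_j)$, some coefficient of $Q$ is at least $N^{-C}$ in modulus. It follows that $\|g\|+\|w\|\le N^C\|g''\|$.

Finally, $P_j(T)g-c_jP_j(z_j)B(z_j)w$ is a polynomial in $T$, of degree less than $k$ and with bounded coefficients, applied to $w$. Hence $\|B(z_j)w\|\le N^C\|g''\|$. Each of the $n$ largest coordinates of $g$ is at least $\|g''\|/\sqrt M$ in modulus, which proves the claim. ∎

*Proof of Theorem 4.3.* *Step 1: reduction to a quadratic form.* Put
$$\varphi(z):=1+\frac1N\sum_{\mu,\nu}x_\mu B_{\mu\nu}(z)\bar y_\nu,\qquad\beta:=\max_{\mu,\nu}|B_{\mu\nu}(z)|.$$
Let $\mathbf v$ have $i$-th coordinate $1$ and remaining coordinates $-N^{-1/2}X_1'B(z)\bar y$. Direct multiplication gives $(\mathbf X-z)\mathbf v=-z\varphi(z)e_i$.

Except with probability $CN^{-D-1}$, we have $\|X_1\|,\|X_2\|\le N^{D+1}$ and $|z|\ge N^{-D}$. Then $\beta\ge N^{-C}$ and
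$$\|(\mathbf X-z)^{-1}e_i\|\le N^C\beta/|\varphi(z)|.$$
By a union bound over $i$, it suffices to find $C_*$ such that
$$\mathbb P\big(|\varphi(z)|\le N^{-C_*}\beta\big)\le CN^{-D-1}.\tag{8.3}$$

*Step 2: passing to $2k$ points.* The function $\varphi$ and the entries of $B$ are rational of degree at most $M$. Collect the eigenvalues of $T$ and the zeros of those functions that do not vanish identically. This gives $O(N^3)$ points, independent of $z$. Except with probability $CN^{1-2D}\le CN^{-D-1}$, the point $z$ is at distance at least $N^{-D-1}$ from all of them.

Let $z_j:=z+jN^{-D-3}$ for $1\le j\le2k$. Passing from $z$ to $z_j$ multiplies each linear factor by $1+O(N^{-2})$. So
$$|B_{\mu\nu}(z_j)|\ge\tfrac12|B_{\mu\nu}(z)|,\qquad|\varphi(z_j)|\le2|\varphi(z)|.\tag{8.4}$$
Condition on $(T,z)$ such that Lemma 8.2 applies, no $z_j$ is an eigenvalue of $T$, and the first bound in (8.4) holds. It remains to bound the probability, over row $i$, of
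$$\mathcal A:=\big\{|\varphi(z_j)|\le2N^{-C_*}\beta\ \text{ for all }j\le2k\big\}.$$

*Step 3: a large resolvent vector.* Let $\mu_0$ be a row of $B(z)$ containing an entry of modulus $\beta$. Let $\mathcal K\subset\{1,\dots,2k\}$ have $k$ elements. Apply Lemma 8.3 to the transpose of $T$ and the vector $e_{\mu_0}$. It shows that
$$a_\nu=0,\qquad a_\nu'=(B_{\mu_0\nu}(z_j))_{j\in\mathcal K}$$
satisfy the hypothesis of Lemma 8.1 at level $N^{-C}\beta$.

Let $J$ be the union over $\mathcal K$ of the resulting sets, so that $|J|\le4^k\ell\le n-\ell$. Let $(x_\nu',y_\nu')_{\nu\in J}$ be independent copies of the pairs in $J$. Let $w$ have coordinates $\bar y_\nu-\bar y_\nu'$ on $J$ and zero elsewhere.

By Lemma 8.1, except with probability $CN^{-k/8}$, every $\mathcal K$ contains an index $j$ with
$$\|B(z_j)w\|\ge N^{-C}\beta.\tag{8.5}$$
In that case fewer than $k$ indices violate (8.5). So (8.5) holds on a set $\mathcal K_0$ of $k$ indices.

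*Step 4: decoupling.* Define $\varphi'$ and $\mathcal A'$ using the copies on $J$ and the original pairs off $J$. By Cauchy–Schwarz, $\mathbb P(\mathcal A)^2\le\mathbb P(\mathcal A\cap\mathcal A')$.

Condition on both families of pairs on $J$, and assume that $\mathcal K_0$ exists. Then
$$N\big(\varphi(z_j)-\varphi'(z_j)\big)_{j\in\mathcal K_0}=\sum_{\mu\notin J}(x_\mu a_\mu+\bar y_\mu a_\mu')-w_0,\qquad a_\mu=\big((B(z_j)w)_\mu\big)_{j\in\mathcal K_0},$$
where $a_\mu'$ and $w_0$ are fixed by the conditioning. By Lemma 8.3, (8.5) and $|J|\le n-\ell$, Lemma 8.1 applies on $I_2\setminus J$ at level $N^{-C}\beta$. None of the exponents so far depends on $C_*$.

On $\mathcal A\cap\mathcal A'$, the left side has norm at most $4\sqrt k\,N^{1-C_*}\beta$. For large $C_*$ this has probability at most $CN^{-k/8}$. Thus
$$\mathbb P(\mathcal A)\le CN^{-k/16}=CN^{-D-1},$$
which proves (8.3). ∎

## 9. Universality results

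*Proof of Theorem 4.1.* We may assume that $\epsilon$ is small. Put $h(z):=\log|\det(\mathbf X-z)|-NU(z)$. Girko's formula and Lemma 6.1(3) give
$$\sum_{\lambda\in\operatorname{Spec}\mathbf X}f(\lambda)-N\int f\,d\widehat\mu=\frac1{2\pi}\int\Delta f(z)\,h(z)\,d^2z.\tag{9.1}$$

Fix $z\in\mathbb D_R$ with $|z|\ge N^{-D}$. Suppose that $\|X_1\|$, $\|X_2\|$ and $\|(\mathbf X-z)^{-1}\|$ are at most $N^C$, and that the bounds of Proposition 7.1 hold. By (6.2), $|z|^{1/2}\le\zeta_2\le C$. So (5.1) gives $\min_j\sigma_j\ge N^{-C}$.

For $x\ge0$ we have $\log(1+x)\le\frac x{1+x}\big(1+\log(1+x)\big)$. Therefore
$$0\le L-2\log|\det A|=\sum_j\log\Big(1+\frac{\eta^2}{\sigma_j^2}\Big)\le C\log N\sum_j\frac{\eta^2}{\sigma_j^2+\eta^2}\le CN^{2\epsilon}\log N.$$
Combining this with $|L-L_*|\le N^\epsilon$, (5.1) and (6.7), we get $|h(z)|\le N^{3\epsilon}$.

Let $\mathcal B:=\{z\in\mathbb D_R:|h(z)|>N^{3\epsilon}\}$. By Theorem 4.3, Proposition 7.1 and Fubini's theorem, its area satisfies $\mathbb E|\mathcal B|\le C_{D'}N^{-D'}$ for every $D'$. So with probability $1-CN^{-D}$ we have both $|\mathcal B|\le N^{-4D-8}$ and $\|\mathbf X\|\le N^{2D+2}$.

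On this event, Minkowski's inequality for the two logarithmic potentials gives $\|h\|_{L^4(\mathbb D_R)}\le CN\log N$. By Hölder's inequality, the modulus of (9.1) is at most
$$N^{3\epsilon}\|\Delta f\|_{L^1}+\|\Delta f\|_{L^2}\|h\|_{L^4(\mathbb D_R)}|\mathcal B|^{1/4}\le N^{3\epsilon}\|\Delta f\|_{L^1}+N^{-D}\|\Delta f\|_{L^2}.$$
The event does not depend on $f$. Replacing $\epsilon$ by $\epsilon/3$ completes the proof. ∎

In particular, suppose that $\tau$ is fixed and $M/N$ converges. By the Borel–Cantelli lemma, the empirical spectral distribution of $\mathbf X$ converges weakly, almost surely, to $\widehat\mu$ with the limiting value of $\alpha$. The law of Akemann, Byun and Kang is therefore universal under (A1)–(A3).

## 10. Further directions

Three questions remain. The first is whether $N^\epsilon$ can be replaced by a power of $\log N$. The second is whether Theorem 4.3 holds at every fixed $z\ne0$ when $\tau$ is bounded away from $1$. The third is the universality of the local correlation functions, especially at the critical point $\tau=\gamma^{-1/2}$.
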